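\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\bG}{{\mathbf{G}}}
\newcommand{\bT}{{\mathbf{T}}}
\newcommand{\Aut}{{\operatorname{Aut}}}
\newcommand{\PGL}{{\operatorname{PGL}}}
\newcommand{\PSL}{{\operatorname{L}}}
\newcommand{\PSU}{{\operatorname{U}}}
\newcommand{\SL}{{\operatorname{SL}}}
\newcommand{\PSp}{{\operatorname{S}}}
\newcommand{\OO}{{\operatorname{O}}}
\newcommand{\tw}[1]{{}^#1\!}
\newcommand{\gen}[1]{\langle #1\rangle}
\let\eps=\epsilon

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem}

\begin{document}

\title[Baer--Suzuki for two classes]
{A Simpler Proof of the Baer--Suzuki Theorem for Two Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}


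\begin{abstract}
Guralnick and Malle proved that two normal subsets $C,D$ of a finite group $G$
commute modulo $O_p(G)$ if every pair in $C\times D$ generates a $p$-group not
involving $Z_p\wr Z_p$. We give a simpler proof. An elementary argument settles
the case in which $C$ meets a Sylow $p$-subgroup in a commuting set, and
induction reduces most groups to that case. The classification of finite simple
groups is still used, but we need no results on products of classes in simple
groups, no structure constants and no computer calculations.
\end{abstract}

\maketitle

\section{Introduction}  \label{sec:intro}

We begin by recalling the theorem of Baer and Suzuki:

\begin{thmA}
 Let $C$ be a conjugacy class of a finite group $G$. If any two elements of
 $C$ generate a $p$-group, then $C\subseteq O_p(G)$.
\end{thmA}

A short proof is due to Alperin and Lyons \cite{AL}. As reported in \cite{GM},
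Baer asked what happens when the two elements come from different classes $C$
and $D$. These need not commute modulo $O_p(G)$. For example, let
$G=L\wr Z_p$ with $L$ nonabelian simple, let $C$ contain an element of
order~$p$ of one factor $L$, and let $D$ contain a generator of the cyclic
group $Z_p$ on top. Then every pair in $C\times D$ generates $Z_p\wr Z_p$.
Guralnick and Malle \cite[Thm.~1.1]{GM} showed that this group is involved in
every example:

\begin{thm}   \label{thm:main}
 Let $p$ be a prime and let $C$ and $D$ be normal subsets of a finite
 group~$G$. Suppose that for all $c\in C$ and $d\in D$ the subgroup
 $\gen{c,d}$ is a $p$-group having no section $Z_p\wr Z_p$. Then
 $[C,D]\le O_p(G)$.
\end{thm}

Their proof, the only one we know of, reduces to almost simple groups and then
relies on the determination of all pairs of classes of elements of order~$p$
which always generate $p$-groups. For $p\ge5$ this is a theorem of Guralnick,
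Malle and Tiep \cite[Thm.~8.4]{GMT}. For $p=3$ it is carried out in
\cite[\S4]{GM}, using the results of \cite{GMT} on unipotent classes, generic
character tables, and structure constants of the sporadic groups and of several
small groups of Lie type.

Our aim is to prove Theorem~\ref{thm:main} without any of these results. The
hypothesis on sections says that, for $d$ of order~$p$,
\[ c\in\gen{c^d,c^{d^2},\ldots,c^{d^{p-1}}}. \]
From this we deduce in a few lines that the theorem holds when the members of
$C$ in a Sylow $p$-subgroup $P$ commute, and when $|P|\le p^3$
(Proposition~\ref{prop:abelian}). This is the main new step. On the other hand,
in a minimal counterexample any chief factor of a proper subgroup $H$ is a
$p$-group or is centralized by $C\cap H$ or $D\cap H$. So most simple groups
are excluded by naming one overgroup of $P$, with no knowledge of their
conjugacy classes. In the defining characteristic we argue in the building,
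uniformly in the rank. We do still depend on the classification of finite
simple groups and on standard facts about them, which are stated where they are
used. We do not recover the lists of pairs of classes in \cite{GM,GMT}.

Several ideas are taken from those two papers. The plan of the reduction in
Section~\ref{sec:proof}, including the passage to elements of order~$p$ and the
factorization~\eqref{eq:fact}, is that of \cite[\S3]{GM}.
Corollary~\ref{cor:module} is a form of \cite[Cor.~2.2]{GM} and starts from the
same estimate for fixed spaces. Induction through parabolic subgroups is used
in both \cite{GM} and \cite{GMT}. The descent from $\tw3D_4(q)$ to $G_2(q)$,
and the presence of a wreath section in $G_2(3)$, appear in \cite[\S4]{GM}.

Section~\ref{sec:wreath} contains the elementary results. In
Section~\ref{sec:proof} we derive the properties of a minimal counterexample,
still without the classification. In Section~\ref{sec:simple} we check that no
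group has these properties.

\section{On pairs without wreath sections}  \label{sec:wreath}

\begin{lem}   \label{lem:gen}
 Let $Q=\gen{c,d}$ be a finite $p$-group with no quotient $Z_p\wr Z_p$, where
 $d$ has order $p$. Then the normal closure $K=\gen{c^{\gen d}}$ of $c$ in $Q$
 is generated by $c^d,\ldots,c^{d^{p-1}}$.
\end{lem}

\begin{proof}
The $\FF_p\gen d$-module $V=K/\Phi(K)$ is generated by the image of $c$. If
$\dim V=p$, then $d$ acts nontrivially on $V$, so $d\notin K$ and
$Q/\Phi(K)\cong Z_p\wr Z_p$. Hence $\dim V<p$, and $V$ is annihilated by
$(d-1)^{p-1}=1+d+\cdots+d^{p-1}$. So the given elements generate $K$ modulo
$\Phi(K)$.
\end{proof}

\begin{cor}   \label{cor:module}
 In Lemma~\ref{lem:gen}, let $c$ also have order $p$. Let $V$ be a
 finite-dimensional $Q$-module in characteristic other than $p$ with
 $V=C_V(c)+C_V(d)$. Then $Q'$ acts trivially on $V$.
\end{cor}

\begin{proof}
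We may suppose that the field is algebraically closed and that $V$ is
irreducible of dimension $n>1$. Then $V$ is induced from a maximal subgroup of
$Q$. One of the generators, say $d$, lies outside this subgroup, so
$\dim C_V(d)=n/p$. Thus $C_V(c)$ has codimension at most $n/p$. As $K$ is
generated by $p-1$ conjugates of $c$, the submodule $C_V(K)$ is nonzero and
hence equals $V$. Finally, $Q'\le K$.
\end{proof}

In the rest of this section $G$, $C$ and $D$ satisfy the hypothesis of
Theorem~\ref{thm:main}, and all elements of $C\cup D$ have order~$p$.

\begin{lem}   \label{lem:three}
 Suppose that $\gen{c^{\gen d}}$ is abelian for all $(c,d)\in C\times D$. Then
 $\gen{x,d^{\gen c}}$ is a $p$-group for all $x,c\in C$ and $d\in D$.
\end{lem}

\begin{proof}
Put $Q=\gen{c,d}$, $K=\gen{c^{\gen d}}$ and $T=\gen{d^{\gen c}}=Q'\gen d$. Let
$0<i<p$. The map $v\mapsto[d^i,v]$ is an endomorphism of $K$ with image $Q'$.
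So every $t\in Q'd^i$ has the form $(d^v)^i$ with $v\in K$. Our assumption for
the pair $(x,d^v)$ shows that $x$ commutes with $x^t$.

Now let $u\in Q'$. By Lemma~\ref{lem:gen} for the pair $(x^u,d)$,
\[ x^u\in\gen{x^{ud},\ldots,x^{ud^{p-1}}}, \]
so $x$ commutes with $x^u$ as well. Thus $x$ commutes with $x^t$ for every
$t\in T$. Hence $\gen{x^T}$ is an abelian $p$-group, and $\gen{x^T}T$ is a
$p$-group.
\end{proof}

\begin{prop}   \label{prop:abelian}
 Let $P$ be a Sylow $p$-subgroup of $G$. If $\gen{C\cap P}$ is abelian, or if
 $|P|\le p^3$, then $[C,D]\le O_p(G)$.
\end{prop}

\begin{proof}
Let $A=\gen{C\cap P}$ be abelian. Then two elements of $C$ commute whenever
they lie in a common $p$-subgroup, so Lemma~\ref{lem:three} applies. Let
$x,c\in C\cap P$ and $d\in D$. As $c$ centralizes $x$, it normalizes the
$p$-group $\gen{x,d^{\gen c}}$. So $\gen{x,c,d}$ is a $p$-group, and $x$
commutes with $c^d$. Therefore $AA^d$ is a $p$-group. No $p$-subgroup contains
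more than $|C\cap P|$ elements of $C$, so $A^d=A$. It follows that
\[ [A,\gen D]\le A\cap\gen D\le O_p(\gen D)\le O_p(G). \]
Every element of $C$ has a conjugate in $A$, so we are done.

Now let $|P|\le p^3$. If $c\in C$ and $d\in D$ do not commute, then
$\gen{c,d}$ has order $p^3$, and $\gen{c^{\gen d}}$ and $T=\gen{d^{\gen c}}$
have order $p^2$. So Lemma~\ref{lem:three} applies again. For each $x\in C$,
the subgroup $T$ has index at most $p$ in the $p$-group $\gen{x,T}$. Hence
$\gen C$ normalizes $T$, and $[c,d]\in T\cap\gen C\le O_p(\gen C)\le O_p(G)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}  \label{sec:proof}

If the theorem fails, it fails for two conjugacy classes $C$ and $D$. We fix
such a counterexample with $|G|$ minimal and, subject to this, with the sum of
the two element orders minimal. The hypothesis passes to quotients, and to
subgroups $H$ with the sets $C\cap H$ and $D\cap H$. So $O_p(G)=1$, and
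\begin{equation}   \label{eq:ind}
 [\gen{C\cap H},\gen{D\cap H}]\le O_p(H)\qquad\text{for all }H<G.
\end{equation}

\begin{prop}   \label{prop:reduction}
 The prime $p$ is odd and the elements of $C\cup D$ have order $p$. The group
 $G$ is almost simple, and its socle has $p$-power index.
\end{prop}

\begin{proof}
Choose $c\in C$ and $d\in D$ that do not commute, and a Sylow $p$-subgroup $P$
containing $Q=\gen{c,d}$. Let $N$ be a minimal normal subgroup of $G$ inside
$M=[C,D]$. Then $M/N$ is a $p$-group. So $C_M(N)$ is a central extension of a
$p$-group by $Z(N)$. It is therefore nilpotent, and a $p'$-group since
$O_p(G)=1$. In particular the $p$-element $[c,d]$ does not centralize $N$. As
$O_p(NQ)$ does centralize $N$, we get $G=NQ$ from~\eqref{eq:ind}. The same
argument with $G$ in place of $M$ now shows that $C_G(N)=Z(N)$, a $p'$-group.

By minimality $c^p$ centralizes $\gen D$, which contains $N$. So $c^p=1$, and
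likewise $d^p=1$. For $p=2$, Lemma~\ref{lem:gen} would give $c=c^d$. Hence $p$
is odd.

We claim that for any $(x,y)\in C\times D$ and any $p'$-subgroup $R$ normalized
by $Y=\gen{x,y}$,
\begin{equation}   \label{eq:fact}
 R=C_R(y)C_R(x).
\end{equation}
Indeed, let $g\in R$. By Sylow's theorem in $RY$ we have $\gen{x,y^g}\le Y^h$
for some $h\in R$. Since $Y^h$ meets each coset of $R$ at most once, $x=x^h$
and $y^g=y^h$, as required. If $N$ is abelian, then \eqref{eq:fact} and
Corollary~\ref{cor:module} show that $[c,d]$ centralizes $N$, which is false.

So $C_G(N)=1$ and $N=L_1\times\cdots\times L_t$, with nonabelian simple factors
permuted transitively by $Q$. Suppose that $t>1$.

There is a $P$-invariant subgroup $R=R_1\times\cdots\times R_t$ containing
$P\cap N$ such that $R_i<L_i$ and $R_i$ is not a $p$-group. If $N$ is a
$p'$-group, take a nontrivial $P$-invariant Sylow subgroup. Otherwise take
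$R_i=N_{L_i}(Z(J(P\cap L_i)))$. By the Glauberman--Thompson theorem
\cite[Thm.~8.3.1]{Go}, $L_i$ would have a normal $p$-complement if $R_i$ had
one. Now $RP<G$, so $Q'\le O_p(RP)$ and $[R,Q']$ is a $p$-group. If $g\in Q'$
moved $L_i$, then $[x,g]$ would have the same order as $x$ for all $x\in R_i$.
Hence $Q'$ normalizes every $L_i$, and $Q$ induces a regular abelian group on
the set of factors.

Suppose that neither $c$ nor $d$ normalizes a factor. Let $r\ne p$ be a prime
dividing $|N|$. Each of $c,d$ permutes the factors in cycles of length $p$ and
so normalizes a Sylow $r$-subgroup of $N$. After conjugating $d$ by an element
of $N$, they normalize the same one, say $E$. But
$|C_E(c)|=|C_E(d)|=|E|^{1/p}$, contrary to~\eqref{eq:fact}.

By symmetry we may thus assume that $c$ normalizes every factor and $d$
normalizes none. Let $x\in L_j$. For $0<i<p$ the element $x^{d^i}$ centralizes
$L_j$, so $c^{xd^i}$ and $c^{d^i}$ induce the same automorphism of $L_j$. By
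Lemma~\ref{lem:gen} for the pair $(c^x,d)$, the element $c^x$ acts on $L_j$ as
an element of $\gen{c^{\gen d}}$. As $x$ was arbitrary, $\gen{c^{L_j}}$ induces
a $p$-group on $L_j$. So $[L_j,c]$ is a normal $p$-subgroup of $L_j$, and is
trivial. This holds for all $j$, contradicting $C_G(N)=1$.
\end{proof}

From now on $S$ is the socle of $G$, $P$ is a Sylow $p$-subgroup of $G$, and
$c,d$ denote elements of $C,D$. As usual, $\Omega_1(R)$ is the subgroup
generated by the elements of order $p$ of a $p$-group $R$.

\begin{lem}   \label{lem:tests}
 The following hold.
 \begin{enumerate}[\rm(a)]
  \item The groups $\gen{C\cap P}$ and $\gen{D\cap P}$ are nonabelian,
   $|P|\ge p^4$, and $\gen c$ is not conjugate to $\gen d$.
  \item Let $H<G$ and let $X$ be a chief factor of $H$ which is not a
   $p$-group. Then $C\cap H$ or $D\cap H$ centralizes $X$. In particular, if
   $P\le H$ then $\Omega_1(C_P(X))$ is nonabelian.
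  \item $|S|\le|C_S(c)|\,|C_S(d)|\,|c^S\cap P|\,|d^S\cap P|\,/\,|N_S(P)|$.
 \end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from Proposition~\ref{prop:abelian} and the Baer--Suzuki
theorem.

For (b), pass to a quotient of $H$ in which $X$ is a minimal normal subgroup,
and let $A,B$ be the images of $\gen{C\cap H},\gen{D\cap H}$. If neither
centralizes $X$, then $X=[X,A]\le A$, and so $X=[X,B]\le[A,B]$. This
contradicts~\eqref{eq:ind}. The last assertion now follows from (a).

For (c), note that $G=SP$. So each pair in $c^S\times d^S$ lies in one of the
$|S:N_S(P)|$ conjugates of $P$ under $S$.
\end{proof}

Propositions~\ref{prop:spor}--\ref{prop:cross} below exclude every nonabelian
simple group $S$. By the classification, this proves Theorem~\ref{thm:main}.

\section{Pairs of classes in almost simple groups}   \label{sec:simple}

We keep the counterexample of Section~\ref{sec:proof}. The Tits group is
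counted as sporadic, and $\PSp_4(2)'$, $G_2(2)'$, ${}^2G_2(3)'$ are regarded as
$\fA_6$, $\PSU_3(3)$, $\PSL_2(8)$.

\begin{prop}   \label{prop:spor}
 $S$ is neither alternating nor sporadic.
\end{prop}

\begin{proof}
In both cases $G=S$, as $p$ is odd. If $S=\fA_n$, then $n>2p$ since
$|P|\ge p^4$. Every element of order $p$ acts nontrivially on some invariant
set of size $2p$. So Lemma~\ref{lem:tests}(b) fails for the stabilizer $H$ of
such a set, with $X=\fA_{2p}$.

Let $S$ be sporadic. The data below are from the Atlas \cite{Atl}. If $P$ is
nonabelian of order at least $p^4$, then $(S,p)$ appears in
Table~\ref{tab:over} or~\ref{tab:count}, or $S=M$ and $p\in\{5,7\}$. Each
subgroup $H$ in Table~\ref{tab:over} contains a Sylow $p$-subgroup $P$ and has
a unique nonabelian chief factor $X$, and $C_P(X)=O_p(H)$ is abelian. This
contradicts Lemma~\ref{lem:tests}(b).

\begin{table}[htbp]
\caption{Overgroups of Sylow subgroups}   \label{tab:over}
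\[\begin{array}{|l|c|l||l|c|l|}
\hline
 S& p& H& S& p& H\\
\hline
 McL& 3& \PSU_4(3)&                  Fi_{24}'& 3& 3^7.\OO_7(3)\\
 Co_2& 3& McL&                       B& 3& Fi_{23}\\
 Suz,\ Co_3,\ Ly& 3& 3^5{:}M_{11}&   M& 3& 3^8.\OO_8^-(3)\\
 Co_1& 3& 3^6{:}2M_{12}&             Co_1& 5& 5^3{:}\fA_5\\
 Fi_{22}& 3& \OO_7(3)&               Ly& 5& G_2(5)\\
 Fi_{23}& 3& \OO_8^+(3){:}\fS_3&     B& 5& HN\\
\hline
\end{array}\]
\end{table}

In the other cases let $m_1,m_2$ be the two largest centralizer orders among
the classes of elements of order $p$, and put $\nu=|N_S(P):P|$. As $C\cap P$
and $D\cap P$ are disjoint, Lemma~\ref{lem:tests}(c) gives
\[ |S|\le\beta:=m_1m_2|P|/(4\nu). \]
Table~\ref{tab:count} shows that this is false for its entries. There we use
only $\nu\ge1$, except in the last row, where the subgroup
$5^{1+4}{:}2^{1+4}.5.4$ gives $\nu\ge8$. For $S=M$ and $p\in\{5,7\}$ we have
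$m_1\le5|HN|<10^{16}$ and $|P|<10^7$, whereas $|S|>10^{53}$.
\end{proof}

\begin{table}[htbp]
\caption{The counting bound}   \label{tab:count}
\[\begin{array}{|l|c|r|r|c|l|l|}
\hline
 S& p& m_1& m_2& |P|& \beta<& |S|>\\
\hline
 J_3& 3& 1080& 243& 3^5& 1.6\cdot10^7& 5\cdot10^7\\
 Th& 3& 12737088& 472392& 3^{10}& 8.9\cdot10^{16}& 9\cdot10^{16}\\
 HN& 3& 544320& 29160& 3^6& 2.9\cdot10^{12}& 2.7\cdot10^{14}\\
 HN& 5& 630000& 500000& 5^6& 1.6\cdot10^{14}& 2.7\cdot10^{14}\\
\hline
\end{array}\]
\end{table}

For groups of Lie type we use the commutator relations and the structure of
$\Aut(S)$ as given in \cite[Ch.~2]{GLS}. We also use that an automorphism of
order $p$ which agrees with a field automorphism of order $p$ modulo
inner-diagonal automorphisms is conjugate to it under these
\cite[Prop.~4.9.1]{GLS}. As there, the outer automorphisms of order $3$ of
$\tw3D_4(q)$ do not count as field automorphisms.

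\begin{prop}   \label{prop:natural}
 $S$ is not of Lie type in characteristic $p$.
\end{prop}

\begin{proof}
Put $U=P\cap S$. The group $G$ acts faithfully on the building of $S$. Its
chambers are the Borel subgroups, a residue of type $J$ consists of the
chambers in a parabolic subgroup of type $J$, and residues of type $\{i\}$ are
called $i$-panels. We call a residue standard if it contains $N_S(U)$. Every
pair in $C\times D$ fixes a chamber.

If $S$ has rank~$1$, there are $1+|U|$ chambers. An inner automorphism of order
$p$ fixes just one of them. An outer one is a field automorphism and fixes
$1+u$, where $u^p=|U|$ and $u\ge3$. Since $(1+u)^2<1+u^p$, the average over
$s\in S$ of the number of chambers fixed by both $c$ and $d^s$ is less
than~$1$, a contradiction. So the rank is at least~$2$.

\smallskip
Step 1. Reduction to rank $2$.

For a type-preserving $x\in G$ of order $p$, let $I(x)$ be the set of nodes $i$
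such that $x$ stabilizes some $i$-panel and acts nontrivially on it. This set
is nonempty, because $x$ fixes a chamber and the building is connected.

If $i\in I(x)$ is joined to $j$ by a simple bond, then $j\in I(x)$. Indeed, $x$
induces a nontrivial collineation on a residue of type $\{i,j\}$. This is a
projective plane of $p$-power order, whose points we take to be the $j$-panels,
and $x$ fixes a point. If $j\notin I(x)$, then every fixed point is a centre.
But a nontrivial central collineation has only one centre, while it fixes all
points of its axis.

Let $J$ be a proper connected set of nodes if $G$ preserves types. If it does
not, then $S=\OO_8^+(q)$ and $p=3$, and we let $J$ consist of the three end
nodes. Let $H$ be the stabilizer of the standard residue of type $J$. The group
induced by $H$ on this residue has a minimal normal subgroup $X$ centralized by
no element of order~$p$. Namely, $X$ is the simple group of type $J$, read as
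$2^2$ in place of $\PSL_2(3)$, or the product of three such groups in the
second case. By Lemma~\ref{lem:tests}(b), one of $C\cap H$ and $D\cap H$ acts
trivially on the residue.

In the second case this class preserves types, and for its elements $x$ the set
$I(x)$ consists of the central node. We have seen that this is impossible. So
$G$ preserves types, and no proper connected set of nodes meets both $I(c)$ and
$I(d)$. Hence the diagram is a path, and $I(c)$ and $I(d)$ consist of its two
ends, one each. The bonds at both ends must be multiple, so the rank is $2$.
Thus $S$ is $\PSp_4(q)$, $\PSU_4(q)$, $\PSU_5(q)$, $G_2(q)$ or $\tw3D_4(q)$.

\smallskip
Step 2. The groups of rank $2$.

Let $a$ be the short and $b$ the long simple root of the relative root system,
taken to be of type $C_2$ or $G_2$. Write $U_\alpha$ for the root subgroups. By
symmetry, $I(c)=\{b\}$ and $I(d)=\{a\}$. Let $H_a$ and $H_b$ be the stabilizers
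in $S$ of the standard panels, and put $R=O_p(H_a)$.

We may assume that $P$ lies in the extension of $U$ by the automorphisms of the
underlying field. An element of $P\setminus U$ then acts nontrivially on
$U/R\cong U_a$, and hence on the standard $a$-panel. The same holds for $b$,
unless $S=\tw3D_4(q)$ and $p=3$. Therefore $C\cap P\subseteq R$, and $d\in S$
apart from this exception. By Lemma~\ref{lem:tests}(a) the group $R$ is
nonabelian, which excludes $\PSp_4(q)$ and $\PSU_4(q)$.

Suppose that $d\in S$ and that $S\ne G_2(3^k)$. Then $R/R'$ and $R'$ are chief
factors of $H_a$ \cite{ABS}. The subgroup $Y=\gen{D\cap R}$ is normal in $H_a$.
It lies in $O_p(H_b)$, since $b\notin I(d)$, and so $Y\cap U_b=1$. Hence $Y=1$
or $Y=R'$. In $\PSU_5(q)$ we have $R'\cap U_b\ne1$. In the other two families
$R'$ is conjugate to $U_b$ and so contains no element of $D$. Thus $Y=1$.

It follows that $d$ fixes at most one chamber of each $a$-panel. As $d$ fixes
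every minimal gallery between two of its fixed chambers, these all lie in one
$b$-panel. Letting $d$ run over $D$, we see that $c$ fixes a chamber in every
$b$-panel. This is absurd, as $G$ is faithful on the set of $b$-panels.

We are left with $p=3$, where either $S=G_2(q)$ and $d\in S$, or
$S=\tw3D_4(q)$ and $d\notin S$. The elementary abelian group $V=R/U_{3a+2b}$
has a $P$-invariant series with factors $U_b,U_{a+b},U_{2a+b},U_{3a+b}$. Let
$V_0$ be the image of $\gen{C\cap P}$ in $V$. It is a $P$-submodule, and by
Lemma~\ref{lem:gen} it is annihilated by $(d-1)^2$ for every $d\in D\cap P$.
Since $b\in I(c)$, some $v\in V_0$ has $U_b$-coordinate $\lambda\ne0$.

In $G_2(q)$ choose $d\in D\cap U$ with $U_a$-coordinate $\mu\ne0$. Then
$v(d-1)^2$ has $U_{2a+b}$-coordinate $\pm2\lambda\mu^2\ne0$, a contradiction.
In $\tw3D_4(q)$ the vectors $v(x_a(t)-1)$, for $t\in\FF_{q^3}$, have
$U_b$-coordinate $0$ and $U_{a+b}$-coordinate $\pm\lambda t$. So $V_0$ covers
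the factor $U_{a+b}\cong\FF_{q^3}$. On this factor $d$ acts as a Galois
automorphism of order $3$, so $(d-1)^2$ acts as the trace to $\FF_q$, which is
nonzero.
\end{proof}

\begin{prop}   \label{prop:cross}
 $S$ is not of Lie type in characteristic other than $p$.
\end{prop}

\begin{proof}
If $p=3$, define $\eps=\pm1$ by $q\equiv\eps\pmod 3$, where $\FF_q$ is the
field of definition. For this prime we leave the groups $\PSL_3^\eps(q)$,
$G_2(q)$, $\tw2F_4(q)$ and $\tw3D_4(q)$ to Case~3.

\smallskip
Case 1. Suzuki and Ree groups.

Here $P\cap S$ is abelian, so $c,d\notin S$ by Lemma~\ref{lem:tests}(a). Then
both are field automorphisms. As there are no outer diagonal automorphisms,
$\gen c$ and $\gen d$ are conjugate under $S$, contrary to the same lemma.

\smallskip
Case 2. The general case.

Let $\bG^F$ be the group of inner-diagonal automorphisms of $S$, with $\bG$
simple of adjoint type and $F$ a Frobenius map over $\FF_q$. Write
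$q=q_0^{p^k}$ with $k$ maximal, and $F=F_0^{p^k}$ with $F_0$ a Frobenius map of
the same type over $\FF_{q_0}$. Assume first that $(S,p)\ne(\OO_8^+(q),3)$.
Then $G\le\bG^F\gen{F_0}$.

Let $e$ be the order of $q$ modulo $p$, and let $\bT$ be a Sylow
$\Phi_e$-torus of $(\bG,F_0)$ \cite[\S25]{MT}. Thus $F_0$ acts on the character
group of $\bT$ as $q_0\psi$, where $\Phi_e(\psi)=0$. Since $e$ divides $p-1$,
the map $F$ acts as $q\psi$, and $\bT$ is also a Sylow $\Phi_e$-torus of
$(\bG,F)$. Let $T$ be the Sylow $p$-subgroup of $\bT^F$, and put
$W=N_\bG(\bT)^F/C_\bG(\bT)^F$. We use two standard facts; see
\cite[Thm.~4.10.2]{GLS} or \cite{EM} for the first and \cite[\S3]{BMM} for the
second.
\begin{enumerate}[(i)]
 \item $|\bG^F|_p=|T|\,|W|_p$.
 \item For classical $S$, the group $W$ is a reflection group $G(f,1,m)$ or
  $G(f,2,m)$, with $f$ dividing $\operatorname{lcm}(2,e)$. For exceptional $S$
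  with $p$ dividing $|W|$, it is a Weyl group of type $F_4$, $E_6$, $E_7$ or
  $E_8$, or else $p=5$ and $W=G_{31}=(4\circ2^{1+4}).\fS_6$.
\end{enumerate}

By (i) we may assume that $P$ lies in $H=G\cap N_\bG(\bT)^F\gen{F_0}$. As $W$
commutes with $\psi$, it is centralized by $F_0$. So there is a homomorphism
$H\to W$ with kernel $G\cap C_\bG(\bT)^F\gen{F_0}$. It is onto, because
$\bG^F=S\,C_\bG(\bT)^F$. By (i), every $p$-subgroup of the kernel is conjugate
to a subgroup of $T\gen{F_0}$.

On $T$ we have $q\psi=1$, so $F_0$ acts as the power map with exponent
$q_0q^{-1}\equiv1\pmod p$. Hence for $t\in T$ and $\sigma\in\gen{F_0}$ we have
$(t\sigma)^p=t^n\sigma^p$ with $n\equiv p\pmod{p^2}$. If $t\sigma$ has order
$p$, then $t^p=1$, and so $t$ is fixed by $F_0$. Thus $\Omega_1(T\gen{F_0})$ is
abelian.

Lemma~\ref{lem:tests}(a) now shows that $p$ divides $|W|$. Then $T\ne1$, and
$H<G$ because $H$ normalizes $T$. By Lemma~\ref{lem:tests}(b) it suffices to
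find a chief factor $X$ of $W$, not a $p$-group, such that $C_W(X)$ is a
$p'$-group.

In the classical case $W$ maps onto $\fS_m$ with kernel of order prime to $p$,
and for $m\ge4$ we take the socle of $\fS_m$. If $m=3$, then $p=3$, and $f=2$
since $S\ne\PSL_3^\eps(q)$. So $W$ is $\fS_4$ or $2\times\fS_4$, and we take
$X=2^2$. For $W(E_n)$ and $G_{31}$ we take the nonabelian chief factor. For
$W(F_4)$ we take $X=O_2(W)/Z(W)=2^4$. This is a chief factor because
reflections interchange the two factors of $O^2(W)=\SL_2(3)\circ\SL_2(3)$.

If $S=\OO_8^+(q)$ and $p=3$, extend $\bG$ by a triality automorphism commuting
with $F_0$. Here $\bT$ is a maximal torus and $\psi=\pm1$, so the argument is
unchanged. The image of $H$ is $W(D_4)$, which has been treated, or
$W(D_4).3$, for which we take $X=2^4$ as for $W(F_4)$.

\smallskip
Case 3. The remaining groups for $p=3$.

Let $S=G_2(q)$ or $\tw2F_4(q)$, so $q>2$. Then $Z=Z(P\cap S)$ has order $3$ and
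$C_S(Z)\cong\SL_3^\eps(q)$; see \cite[Table~4.7.3A]{GLS} and \cite{Ma}. Take
$H=N_G(Z)$ and $X=C_S(Z)/Z$. Since $C_P(X)\cap S=Z$ and $G/S$ is cyclic,
$C_P(X)$ is abelian. This contradicts Lemma~\ref{lem:tests}(b).

Let $S=\tw3D_4(q)$, and let $\tau$ be an automorphism of order $3$ with
$C_S(\tau)=G_2(q)$. There are four $S$-classes of subgroups of order $3$ in
$\Aut(S)$, with centralizers of types $A_2T_2$ and $A_1^3T_1$ for the inner
ones and $G_2$ and $A_2$ for the outer ones; see \cite[Table~4.7.3A]{GLS} and
\cite{Kl}. Let $z,x\in G_2(q)$ have order $3$ and centralizers of types $A_2$
and $A_1T_1$. The four classes are represented by $z$, $x$, $\tau z$ and
$\tau x$, as one sees from their fixed points on the Lie algebra
$\mathfrak{g}_2\oplus7\oplus7$ of type $D_4$. So Lemma~\ref{lem:tests}(b) fails
for $H=C_G(\tau)$ and $X=G_2(q)'$.

Finally let $S=\PSL_3^\eps(q)$. Since $|P|>27$ we have $q\ge8$. We may assume
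that $P\cap\PGL_3^\eps(q)$ is monomial. Its non-diagonal elements have three
distinct eigenvalues. By Lemma~\ref{lem:tests}(a), each of $c,d$ is therefore
regular semisimple or a field automorphism. Its centralizer in $S$ has order at
most $3(q+1)^2$ or $|\PGL_3^\eps(q^{1/3})|$ respectively, so at most $q^{8/3}$.
Each of $c^S\cap P$ and $d^S\cap P$ lies in a coset of $P\cap S$, and
$|P\cap S|\le(q+1)^2$. Lemma~\ref{lem:tests}(c) now gives
\[ \tfrac13q^3(q^2-1)(q^3-1)\le|S|\le q^{16/3}(q+1)^2. \]
The ratio of the left side to the right side is
$\frac13q^{2/3}\,\frac{q-1}{q+1}\,(1-q^{-3})$. This increases with $q$ and
exceeds $1$ at $q=8$, which is the final contradiction.
\end{proof}

\end{document}
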